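\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Qb{{\overline\Q}}
\newcommand\cB{\mathcal B}
\newcommand\End{\operatorname{End}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\im{\operatorname{im}}
\newcommand\Res{\operatorname{Res}}
\newcommand\sign{\operatorname{sign}}
\newcommand\nrd{\operatorname{nrd}}
\newcommand\trd{\operatorname{trd}}
\newcommand\acc[2]{{}^{#1}{#2}}

\begin{document}

\title[Descent of quaternionic building blocks]{A short proof of Guitart's descent criterion for quaternionic building blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
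Guitart determined the number fields over which a building block with quaternionic multiplication can be defined up to isogeny. They are the fields over which its cohomology class lies in the image of a certain connecting map, and he computed that image. We give a short self-contained proof of both results. The descended variety is the image of one explicit map to a Weil restriction. The connecting map is computed by writing a quaternion as a positive scalar times a rotation or a reflection of the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an abelian variety over $\Qb$ whose endomorphism algebra $\cB=\End^0_\Qb(B)$ is a totally indefinite quaternion division algebra over a totally real field $F$, with $\dim B=2[F:\Q]$. Suppose that every Galois conjugate of $B$ admits an isogeny $\mu_\sigma\colon\acc\sigma B\to B$ such that
\begin{equation}\label{eq:compatible}
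\mu_\sigma\,\acc\sigma x=x\,\mu_\sigma\qquad\text{for all }x\in\cB .
\end{equation}
Then $B$ is called a \emph{building block with quaternionic multiplication}. Such varieties occur as simple factors over $\Qb$ of the modular Jacobians $J_1(N)$.

Ribet \cite{Ri94} and Pyle \cite{Py} attached to a building block a class $\gamma\in H^2(G_\Q,F^\times)$, which vanishes over a number field $K$ exactly when the variety and all its endomorphisms can be defined over $K$ up to isogeny. The variety alone may descend further, and Guitart \cite{Gu} found out when it does. The condition is that the restriction of $\gamma$ lie in the image of the connecting map
\[
\delta\colon\Hom(G_K,\cB^\times/F^\times)\longrightarrow H^2(G_K,F^\times)
\]
\cite[Proposition 2.4]{Gu}, and this image is given by an explicit list \cite[Propositions 3.2--3.5]{Gu}. His proof, the only one we know of, rests on three earlier results: Ribet's theorem on descent up to isogeny \cite[\S8]{Ri04}, the relation $\gamma^2=1$, which comes from polarizations, and the classification of the finite subgroups of $\cB^\times/F^\times$ by Chinburg and Friedman \cite{CF}. It then computes and decomposes an $F^\times$-valued cocycle for each of four types of subgroup.

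Our purpose is to prove the criterion and the list without quoting any of these results. Three observations do the work. First, the graph of a descent datum is a Galois-stable subvariety of the Weil restriction. Second, the reduced norm shows that $\delta(\psi)^2=1$, so that polarizations are not needed, and the same identity gives one of the two components of $\delta(\psi)$ for every $\psi$. Third, after division by the square root of the absolute value of the norm, the lifts of $\psi$ form a finite group of isometries of the plane. The other component is read from the multiplication law of this group, and the classification of the finite subgroups comes with it.

The ingredients have precedents. The use of the Weil restriction is Ribet's, and we arrive at the same subvariety as he does; what we omit is the construction and analysis of a group of automorphisms of the restriction that cuts it out. The norm argument is Schur's determinant argument for projective representations. The use of a real place to see that the finite subgroups are cyclic or dihedral is well known; see for instance \cite[\S3.4]{Mu}. Their generator $1+\zeta$ is taken from \cite{CF} (see also \cite[\S\S32.5--32.6]{Vo}), and their relation to the Galois action on endomorphisms appears in \cite{DR}.

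Section~\ref{sec:descent} proves the criterion and Section~\ref{sec:image} determines the image of $\delta$. In Section~\ref{sec:examples} we return to two examples of \cite{Gu}, shortening one and correcting the other.

\section{Building blocks and descent up to isogeny}\label{sec:descent}

We first fix notation. Morphisms of abelian varieties are taken in $\Hom\otimes\Q$ and over $\Qb$, so that isogenies are invertible. The image of a morphism is the image of any nonzero integer multiple of it that is a true homomorphism. Throughout, $K$ is a number field, functions on $G_K=\Gal(\Qb/K)$ are locally constant, and the coefficient groups of cohomology carry the trivial action.

We fix a model of $B$ over a number field and a locally constant family of isogenies $\mu_\sigma$ satisfying \eqref{eq:compatible}. The element
\[
c(\sigma,\tau)=\mu_\sigma\,\acc\sigma\mu_\tau\,\mu_{\sigma\tau}^{-1}
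\]
commutes with $\cB$, so it lies in $F^\times$. By definition $\gamma$ is the class of the $2$-cocycle $c$. We write $\gamma_K$ for its restriction to $G_K$.

For a function $z\colon G_K\to\cB^\times$ put $\partial z(\sigma,\tau)=z_\sigma z_\tau z_{\sigma\tau}^{-1}$. Then $z$ lifts a homomorphism $\psi\colon G_K\to\cB^\times/F^\times$ if and only if $\partial z$ has values in $F^\times$, and in that case $\delta(\psi)$ is defined as the class of $\partial z$. The reduced norm is multiplicative and is the squaring map on $F^\times$. Hence
\begin{equation}\label{eq:norm}
(\partial z)^2=\partial(\nrd z),\qquad\text{and in particular}\qquad\delta(\psi)^2=1 .
\end{equation}

\begin{theorem}[Guitart]\label{th:main}
The building block $B$ is isogenous to an abelian variety $B_0$ defined over $K$ if and only if $\gamma_K=\delta(\psi)$ for some continuous homomorphism $\psi\colon G_K\to\cB^\times/F^\times$. Given either of $B_0$ and $\psi$, the other can be chosen so that $\ker\psi$ is the kernel of the action of $G_K$ on $\End^0_\Qb(B_0)$.
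\end{theorem}

\begin{proof}
Every family of isogenies $\phi_\sigma\colon\acc\sigma B\to B$, $\sigma\in G_K$, has the form $\phi_\sigma=z_\sigma\mu_\sigma$ with $z_\sigma\in\cB^\times$. By \eqref{eq:compatible} we have $\phi_\sigma\,\acc\sigma\phi_\tau=c(\sigma,\tau)z_\sigma z_\tau\mu_{\sigma\tau}$, so the relation
\begin{equation}\label{eq:datum}
\phi_{\sigma\tau}=\phi_\sigma\,\acc\sigma\phi_\tau
\end{equation}
is equivalent to $c\cdot\partial z=1$. Since $\delta(\psi)^2=1$, and since a lift of $\psi$ may be multiplied by any $F^\times$-valued function, the solutions $\psi$ of $\gamma_K=\delta(\psi)$ are precisely the reductions modulo $F^\times$ of the functions $z$ for which \eqref{eq:datum} holds.

If $B_0$ is defined over $K$ and $f\colon B\to B_0$ is an isogeny, then $\phi_\sigma=f^{-1}\,\acc\sigma f$ satisfies \eqref{eq:datum}.

Conversely, assume \eqref{eq:datum}. Then $\phi_1=1$, so there is a finite Galois extension $L/K$ such that $B$ is defined over $L$ and $\phi_\tau=1$ for $\tau\in G_L$. By \eqref{eq:datum}, $\phi_\sigma$ depends only on $\sigma|_L$. The Weil restriction $A=\Res_{L/K}B$ is an abelian variety over $K$ which becomes $\prod_{\rho\in\Gal(L/K)}\acc\rho B$ over $\Qb$, and whose projections satisfy $\acc\sigma p_\rho=p_{\sigma\rho}$. Define
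\[
f=(\phi_\rho^{-1})_\rho\colon B\longrightarrow A .
\]
For all $\sigma$ and $\rho$,
\[
p_{\sigma\rho}\,\acc\sigma f=\acc\sigma\phi_\rho^{-1}=\phi_{\sigma\rho}^{-1}\phi_\sigma=p_{\sigma\rho}\,f\phi_\sigma ,
\]
that is, $\acc\sigma f=f\phi_\sigma$. Thus $\acc\sigma f$ and $f$ have the same image $B_0$. This abelian subvariety of $A$ is therefore stable under $G_K$, and so it is defined over $K$. As $p_1f=1$, the map $f\colon B\to B_0$ is an isogeny.

In both directions $\acc\sigma f=fz_\sigma\mu_\sigma$, so $\acc\sigma(fxf^{-1})=f\,z_\sigma xz_\sigma^{-1}f^{-1}$ for $x\in\cB$. Hence $\sigma$ fixes all the endomorphisms of $B_0$ if and only if $z_\sigma\in F^\times$.
\end{proof}

The case $\psi=1$ is the criterion of Ribet and Pyle. To compare $\gamma_K$ with $\delta(\psi)$ in practice one splits both into two components, as in \cite{Py}. Fix an embedding $F\subset\R$, which defines $\sign\colon F^\times\to\{\pm1\}$, and let $P=F^\times/\{\pm1\}$.

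\begin{proposition}[Ribet, Pyle]\label{prop:components}
There is an isomorphism
\[
H^2(G_K,F^\times)[2]\simeq H^2(G_K,\{\pm1\})\times\Hom(G_K,P/P^2),\qquad \xi\mapsto(\xi_\pm,\overline\xi).
\]
If $\xi$ is the class of a cocycle $e$ with $e^2=\partial m$, where $m\colon G_K\to F^\times$, then $\xi_\pm$ is the class of $\sign e$ and $\overline\xi$ is $m$ modulo $\pm F^{\times2}$.
\end{proposition}

\begin{proof}
The sign gives $F^\times\simeq\{\pm1\}\times P$. The group $P$ is torsion-free, so $\Hom(G_K,P)=1$ and squaring gives an exact sequence $1\to P\to P\to P/P^2\to1$. Its connecting map $m\mapsto[\sqrt{\partial m}\,]$ is therefore an isomorphism from $\Hom(G_K,P/P^2)$ onto $H^2(G_K,P)[2]$.
\end{proof}

\section{The classes $\delta(\psi)$}\label{sec:image}

We now find the two components of $\delta(\psi)$. For $t\in K^\times$ define $\chi_t\colon G_K\to\{0,1\}$ by $g(\sqrt t)=(-1)^{\chi_t(g)}\sqrt t$. For $b\in F^\times$ let $(t,b)_P\in\Hom(G_K,P/P^2)$ be the map $g\mapsto b^{\chi_t(g)}$. Under the identification $H^2(G_K,\{\pm1\})=\operatorname{Br}(K)[2]$, the cocycle $(-1)^{\chi_s(g)\chi_t(h)}$ represents the quaternion algebra $(s,t)_K$.

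For $n\geq1$ write
\[
C_n=\langle\sigma\rangle\ \subset\ D_{2n}=\langle\sigma,\tau\mid\sigma^n=\tau^2=1,\ \tau\sigma=\sigma^{-1}\tau\rangle ,
\]
and for $0\le i,k<n$ and $j,l\in\{0,1\}$ put
\[
e_n(\sigma^i\tau^j,\sigma^k\tau^l)=
\begin{cases}
1&\text{if }0\le i+(-1)^jk<n,\\
-1&\text{otherwise.}
\end{cases}
\]
We treat $C_n$ and $D_{2n}$ together: for $C_n$, omit $\tau$ and everything attached to it.

Since $\cB$ is totally indefinite, we may view it inside $\cB\otimes_F\R=\mathrm M_2(\R)$. Then $\cB\cap\R=F$, and $\nrd$ and $\trd$ are the determinant and the trace. The homomorphism
\[
u\colon\cB^\times\longrightarrow\GL_2(\R),\qquad u(x)=x/\sqrt{|\nrd x|},
\]
restricts to $\sign$ on $F^\times$ and induces an embedding of $\cB^\times/F^\times$ in $\GL_2(\R)/\{\pm1\}$. If $z$ is any lift of $\psi$, Proposition~\ref{prop:components} and \eqref{eq:norm} give
\begin{equation}\label{eq:both}
\delta(\psi)_\pm=[\partial(u\circ z)],\qquad
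\overline{\delta(\psi)}=\nrd z\ \bmod\ {\pm F^{\times2}} .
\end{equation}

\begin{proposition}\label{prop:plane}
Let $\psi\colon G_K\to\cB^\times/F^\times$ be a continuous homomorphism, with kernel $G_M$. One can identify $\Gal(M/K)$ with some $C_n$ or $D_{2n}$, and choose representatives $x$ of $\psi(\sigma)$ and $y$ of $\psi(\tau)$, so that
\begin{itemize}
\item[$(*)$] for some scalar product and orientation on $\R^2$, $r=u(x)$ is the rotation through $\pi/n$ and $w=u(y)$ is a reflection.
\end{itemize}
Whenever $(*)$ holds,
\[
\delta(\psi)_\pm=[e_n],\qquad\overline{\delta(\psi)}=(s,\nrd x)_P\,(t,\nrd y)_P ,
\]
where $K(\sqrt s)=M^{\langle\sigma^2,\tau\rangle}$ and $K(\sqrt t)=M^{\langle\sigma\rangle}$. If $n$ is odd, then $[e_n]=1$ and $s$ is a square.
\end{proposition}

\begin{proof}
Let $H$ be the image under $u$ of the preimage of $\im\psi$ in $\cB^\times$. Then $-1\in H$ and $H/\{\pm1\}\simeq\Gal(M/K)$. So $H$ is finite, and it preserves a scalar product. Its rotations form a cyclic group of even order $2n$, generated by the rotation $r$ through $\pi/n$. Hence $H=\langle r\rangle$, or $H=\langle r,w\rangle$ with $w$ a reflection. Since
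\[
r^n=-1,\qquad w^2=1,\qquad r^iw^j\cdot r^kw^l=r^{\,i+(-1)^jk}\,w^{\,j+l},
\]
the quotient $H/\{\pm1\}$ is $C_n$ or $D_{2n}$. This proves the first assertion.

Now apply \eqref{eq:both} to the lift $\sigma^i\tau^j\mapsto x^iy^j$. In the product above, bringing the exponent of $r$ back to $[0,n)$ costs exactly the sign $e_n$. The homomorphism $\overline{\delta(\psi)}$ kills $\sigma^2$ and sends $\sigma$ to $\nrd x$ and $\tau$ to $\nrd y$, which is the second formula. If $n$ is odd, then $\langle\sigma^2\rangle=\langle\sigma\rangle$, and $\sigma\mapsto-r$, $\tau\mapsto w$ splits the extension $H$.
\end{proof}

It remains to say which $x$ and $y$ exist in $\cB$. For $n>2$ let $\zeta=\exp(2\pi\sqrt{-1}/n)$, and put\footnote{When $\alpha\in F$, another primitive root $\zeta^k$ gives the same $\alpha$ and $d$ modulo $F^{\times2}$. Indeed $F(\sqrt d)=F(\zeta)$, the element $\alpha$ is the norm of $1+\zeta$, the quotient $(1+\zeta^k)/(1+\zeta)^k$ lies in $F$, and $k$ may be taken odd.}
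\[
\alpha=2+\zeta+\zeta^{-1}=4\cos^2(\pi/n),\qquad d=(\zeta+\zeta^{-1})^2-4=-4\sin^2(2\pi/n).
\]

\begin{theorem}[Guitart]\label{th:image}
The image of a nontrivial continuous homomorphism $\psi\colon G_K\to\cB^\times/F^\times$ is isomorphic to one of the groups $G$ below, where $n>2$. The classes $\delta(\psi)$ with $\im\psi\simeq G$ are exactly the $\xi\in H^2(G_K,F^\times)[2]$ given by the corresponding row.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|l|l|l}
G&\text{conditions}&\xi_\pm&\overline\xi\\ \hline
C_2&b\notin F^{\times2},\ F(\sqrt b)\hookrightarrow\cB&(t,\sign b)_K&(t,b)_P\\
C_2\times C_2&a>0,\ \cB\simeq(a,b)_F&(\sign(b)s,t)_K&(s,a)_P(t,b)_P\\
C_n&\alpha\in F,\ F(\sqrt d)\hookrightarrow\cB&[e_n]&(s,\alpha)_P\\
D_{2n}&\alpha\in F,\ \cB\simeq(d,b)_F&[e_n]&(s,\alpha)_P(t,b)_P
\end{array}
\]
Here $a,b\in F^\times$, and $M$, the fixed field of $\ker\psi$, runs over the Galois extensions of $K$ with an identification $\Gal(M/K)=G$. In the first row $M=K(\sqrt t)$, in the second $M=K(\sqrt s,\sqrt t)$, and in the last two $s$ and $t$ are as in Proposition~\ref{prop:plane}.
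\end{theorem}

\begin{proof}
The list of groups comes from Proposition~\ref{prop:plane}.

\emph{The last two rows.} Take $x$ and $y$ as in $(*)$. After multiplying $x$ by the positive element $\trd x/\nrd x$ of $F$, we have
\begin{equation}\label{eq:x}
x=2\cos(\pi/n)\,r=\tfrac12\bigl(\alpha+\sqrt{-d}\;J\bigr),
\end{equation}
where $J$ is the rotation through $\pi/2$. Thus $\alpha=\nrd x\in F$, and $v=2x-\alpha=\sqrt{-d}\,J$ is an element of $\cB$ with square $d$. Being a multiple of a reflection, $y$ anticommutes with $v$ and has square $b=-\nrd y$. So $\cB\simeq(d,b)_F$, and Proposition~\ref{prop:plane} gives the stated components.

Conversely, let $\alpha\in F$ and let $v,y\in\cB$ satisfy $v^2=d$, $y^2=b$ and $vy=-yv$. Then $b>0$, because $d<0$ and $\cB$ splits over $\R$. The matrices $u(v)$ and $u(y)$ anticommute and have squares $-1$ and $1$, so they generate a finite group. For an invariant scalar product and a suitable orientation they are $J$ and a reflection. By \eqref{eq:x}, the elements $x=(\alpha+v)/2$ and $y$ satisfy $(*)$, and $\nrd x=\alpha$. Hence $\sigma\mapsto x$, $\tau\mapsto y$ embeds $\Gal(M/K)$ in $\cB^\times/F^\times$, and the resulting class has the stated components.

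\emph{The first two rows.} By $(*)$ with $n=2$, an image of type $C_2\times C_2$ is generated by the classes of anticommuting elements $\mathbf i,\mathbf j$ whose squares $a>0$ and $b$ lie in $F$; take $\mathbf i=y$ and $\mathbf j=x$. Such a pair is a presentation $\cB\simeq(a,b)_F$, and every presentation gives a subgroup $C_2\times C_2$. So the $\psi$ in question are those with a lift $z=\mathbf i^{\chi_s}\mathbf j^{\chi_t}$, where $[K(\sqrt s,\sqrt t):K]=4$. For this lift $\nrd z=\pm a^{\chi_s}b^{\chi_t}$ and
\[
\partial(u\circ z)(g,h)=(-1)^{\chi_t(g)\chi_s(h)}(\sign b)^{\chi_t(g)\chi_t(h)} .
\]
As $(t,t)_K=(t,-1)_K$, the second row follows from \eqref{eq:both}. An image of order $2$ is generated by the class of an arbitrary $\mathbf j\in\cB\setminus F$ with $\mathbf j^2=b\in F$, and the same formulas without the factor $\mathbf i^{\chi_s}$ give the first row.
\end{proof}

\begin{remark}
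We also recover \cite[Proposition 2.5]{Gu}. Suppose that $B$ and its endomorphisms are defined over a polyquadratic field $M$, that no proper subfield has this property up to isogeny, and that $K\subsetneq M$. By Theorem~\ref{th:main}, a variety $B_0/K$ isogenous to $B$ with all its endomorphisms defined over $M$ exists if and only if $\gamma_K=\delta(\psi)$ with $G_M\subseteq\ker\psi$. Minimality then forces $\ker\psi=G_M$. So $\Gal(M/K)$ is a group of exponent $2$ in the table, that is, $C_2$ or $C_2\times C_2$.

In \cite{Gu} the isogeny $f\colon B\to B_0$ is said to be defined over $M$. This should be read up to a quadratic twist of $B/M$, which $\gamma$ does not detect. Indeed, for $g\in G_M$ both $z_g$ and $\mu_g$ lie in $F^\times$. Hence $g\mapsto f^{-1}\,\acc gf$ is a character of $G_M$ of finite order, with values $\pm1$, and $f$ is defined over $M$ once $B$ is twisted by it.
\end{remark}

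\section{Examples}\label{sec:examples}

We close with two modular abelian surfaces from Quer's tables \cite{Qu}. In both $F=\Q$, and we take the components of $\gamma$ from \cite[Section 4]{Gu}.

\subsection*{Example (level 80)}
Here $\cB\simeq(-1,3)_\Q$, $\overline\gamma=(5,2)_P(-1,3)_P$, and $\gamma_\pm$ is ramified at $2$ and $5$. Following \cite{Gu}, take $M=\Q(\sqrt[4]5,\sqrt{-1})$, with $\sigma$ of order $4$ and $\tau$ complex conjugation. The last row of the table, with $n=4$, $\alpha=2$, $d=-4$ and $b=3$, gives a $\psi$ with $\overline{\delta(\psi)}=\overline\gamma$.

By \eqref{eq:both}, $\delta(\psi)_\pm$ splits at a place exactly when the restriction of $\psi$ to a decomposition group lifts to $H=\langle r,w\rangle$. It lifts at the primes $p\nmid10$, where $M$ is unramified, and at infinity, since $w^2=1$. At $5$ the decomposition and inertia groups are both $\langle\sigma\rangle$. A lift would give a totally ramified cyclic extension of $\Q_5$ of degree $8$, which is impossible because $8\nmid5-1$. By reciprocity $\delta(\psi)_\pm$ is ramified exactly at $2$ and $5$. So $\gamma=\delta(\psi)$, and $B$ is defined over $\Q$ up to isogeny.

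\subsection*{Example (level 336)}
Here $\overline\gamma=(-3,11)_P$, and $\gamma_\pm$ is ramified at $2$ and $3$, so $\gamma_\pm=(3,-1)_\Q$. Quer's formula for the endomorphism algebra \cite{Qu} reads $[\cB]=\gamma_\pm\cdot(-3,11)_\Q$ in this case. Thus $\cB$ is ramified at $2$ and $11$, and $\cB\simeq(11,-1)_\Q$. The second row of the table, with $a=11$, $b=-1$, $s=-3$ and $t=-1$, gives
\[
\delta(\psi)_\pm=(3,-1)_\Q=\gamma_\pm,\qquad
\overline{\delta(\psi)}=(-3,11)_P(-1,-1)_P=\overline\gamma ,
\]
because $-1$ is trivial in $P$. With these data, therefore, $B$ is isogenous to a surface over $\Q$ whose endomorphisms are defined over $\Q(\sqrt{-3},\sqrt{-1})$. The last example of \cite{Gu} reaches the opposite conclusion because it considers only cyclic images. As we see here, an image $C_2\times C_2$ is possible even when $\overline\gamma$ factors through a quadratic field.

\end{document}
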